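\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\vol}{\mathsf{vol}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\yes}{\textsf{Yes}}
\newcommand{\no}{\textsf{No}}

\title{Solving Linear Programming with Constraints Compressed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How much must an oracle say about a violated constraint before a linear program becomes easy? With $n$ variables, $m$ constraints and $L$-bit coefficients, the $nL$ bits of the normal vector are enough for the ellipsoid method. Bei, Chen and Zhang showed that the $\log m$ bits of the index are not, and asked for the least information that suffices and for its format.

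We answer this question for their worst-case oracle, over all encodings of the violated constraint, up to lower-order terms. (1) If the format is fixed in advance, the separating hyperplane is incompressible. For $\omega(\log n)\le L\le n$, every format that permits polynomially many queries has $nL-O(\log^2 n)$ bits, even if $m=3n$ and the index is given for free. (2) If the format may change between queries, then $\log m+1$ bits give polynomial time. For polynomial $m\ge n$, the threshold for polynomially many queries is $\log m-\log\log m$ bits, up to an additive constant. (3) If the format may change but the running time must not depend on $m$, the threshold is $(\frac12+o(1))\,n\log n$ bits.

The proof of (1) embeds a hard instance in an arbitrary large set of constraints, by slicing the set with random parabolas at many scales. The other results use Gaussian concentration, Urysohn's inequality and John's theorem.
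\end{abstract}

\section{Introduction}

A linear program (LP) can be solved without being read. To find a point with $Ax>b$, the ellipsoid method only needs an oracle that answers each infeasible proposal with a separating hyperplane. Much of polyhedral combinatorial optimization rests on this fact~\cite{GLS88}.

A hyperplane is a long message, however, and a system that rejects a proposal may report much less. Motivated by power control in wireless networks, Bei, Chen and Zhang~\cite{BCZ} studied an oracle that reports only the \emph{index} of a violated constraint. If it is always a most violated constraint, non-degenerate programs can be solved in polynomial time. If it is an arbitrary violated constraint, exponentially many queries are needed.

Between the index and the hyperplane lie many other possibilities: rounded coefficients, signs, sketches, hash values, and so on. Bei, Chen and Zhang put forward the general problem behind their work, which we paraphrase as follows.
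\begin{quote}
\emph{Among all ways of reporting a violation, which is the shortest that still allows linear programs to be solved efficiently?}
\end{quote}
We determine this length, up to lower-order terms, when the violated constraint is chosen in the worst case.

\subsection{Our Model and Results}

The hidden program has $m$ constraints $\ip{a_i}{x}>b_i$ in $n$ variables, and each coefficient is an $L$-bit integer. A \emph{format} is any function $\phi$ from triples $(i,a,b)$ to a set of $M$ messages. Its \emph{length} is $\log M$; logarithms are binary. In a \emph{trial} the algorithm proposes a point $x\in\R^n$. If $x$ is feasible, the oracle says \yes. Otherwise the oracle picks any violated constraint $i$ and returns $\phi(i,a_i,b_i)$. The worst-case oracle of~\cite{BCZ} has $\phi=i$, and the ellipsoid method uses $\phi=a$.

We consider \emph{fixed} formats, which are the same in every trial, and \emph{adaptive} formats, which the algorithm submits together with $x$. The table gives the length needed for polynomially many trials when $\omega(\log n)\le L\le n$. In the first two rows, $3n\le m\le\poly(n)$.

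\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l|l}
format & necessary & sufficient\\ \hline
fixed & $nL-O(\log^2 n)$ & $nL$\\
adaptive & $\log m-\log\log m-O(1)$ & $\log m-\log\log m$\\
adaptive, $m$ unbounded & $\frac12 n\log n-O(n\log\log n)$ & $\frac12 n\log n+O(n\log\log n)$
\end{tabular}
\end{center}

The first and third upper bounds hold in polynomial time. In the second row we obtain polynomial time with $\log m+1$ bits. All lower bounds hold for randomized algorithms with unlimited computation, on programs that are promised to be feasible.

\paragraph{Fixed formats.}
The normal vector has $nL$ bits and defines a central cut, so it suffices for the ellipsoid method. Our main result says that no encoding does noticeably better.

\begin{Thm}\label{thm:fixed}
There are constants $c,C>0$ with the following property. Let $m\ge 3n$ and $\log(2nT)\le c\min\{n,L\}$. Suppose that a randomized algorithm solves all programs in $T$ trials using a fixed format of length $B$, with the index of the reported constraint given for free. Then
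\[
B\ \ge\ nL-C\Big(\log L+\frac Ln\Big)\log(2nT).
\]
\end{Thm}

The lower bound of~\cite{BCZ} concerns the case $B=0$. Theorem~\ref{thm:fixed} shows that hardness persists until almost the last bit. For example, let $L=n$, so that a normal vector has $n^2$ bits. Every format that saves $\omega(\log^2n)$ of them needs superpolynomially many trials, and every format that saves $n\log n$ of them needs $2^{\Omega(n)}$. For all $\omega(\log n)\le L\le\poly(n)$, the shortest efficient format has length $(1-o(1))nL$. The theorem holds even if the oracle always reports the first violated constraint.

As in~\cite{BCZ}, our hard programs share all constraints but the last and have disjoint feasible regions. The new difficulty is that we cannot design the last constraints. They must all have the same message, so they come from a set chosen by the format, of which we know only the size. We view this set as a point set in $\R^n$. If it is slightly larger than a line could be, then at some scale it has many points close to a parabolic surface and well spread along it. We then build a polyhedron with $O(n)$ facets from which these constraints cut disjoint pieces.

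\paragraph{Adaptive formats.}
The picture changes completely when the algorithm can choose what to ask. The oracle sees the format before it picks a constraint, so repeating a point need not bring back the same constraint. Lower bounds in this model also cover feedback that depends on $x$, such as the rounded size of the violation.

\begin{Thm}\label{thm:adaptive}
Consider adaptive formats with $M\ge2$ messages.
\begin{enumerate}
\item[(a)] If $M\ge 2m$, every program can be solved in time $\poly(m,n,L)$.
\item[(b)] For every $M$, a deterministic algorithm solves every program in $2^{O(m/M)}\cdot O(m^2nL)$ trials.
\item[(c)] Every randomized algorithm needs at least $\frac13\, 2^{\Omega(\min\{m/M,\;n/\log M\})}$ trials.
\end{enumerate}
\end{Thm}

Thus the number of trials is $2^{\Theta(m/M)}$, up to polynomial factors, whenever $m/M\le n/\log M$. Part (a) is a simple observation. Together with (b) and (c), it shows that an index has about the right length and fails only because of its format. We do not claim that the algorithm in (b) is efficient in time.

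\paragraph{Unboundedly many constraints.}
The running time of the ellipsoid method does not depend on $m$. The next theorem gives the price of keeping this property, with its leading constant.

\begin{Thm}\label{thm:many}
Consider adaptive formats and programs with any number of constraints, and let $n\ge2$.
\begin{enumerate}
\item[(a)] Length $\frac n2\log\big(n\log(nL)\big)+O(n)$ suffices for a deterministic algorithm with $O(n^2(L+\log n))$ trials. The algorithm and its formats run in time $\poly(n,L)$.
\item[(b)] If $L\ge\frac12\log n+5$, every randomized algorithm with $T$ trials needs length at least $\frac n2\log\frac{n}{648\ln(2T)}$.
\end{enumerate}
\end{Thm}

\subsection{Related Work}

The trial-and-error model was introduced by Bei, Chen and Zhang~\cite{BCZ12}, and Ivanyos et al.~\cite{IKQSS} developed it for constraint satisfaction problems. These papers and~\cite{BCZ} analyze particular kinds of feedback, whereas we optimize over all formats.

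Basu, Jiang, Kerger and Molinaro~\cite{BJKM} allow arbitrary binary questions about a separating hyperplane. In their model the instance and the query point determine the hyperplane. It can therefore be read bit by bit, and the issue is the degree of the polynomial. The recent nearly quadratic lower bounds for value and membership oracles~\cite{Ker26,Vem26} also concern this degree. Vempala, Wang and Woodruff~\cite{VWW} use cuts rounded to $O(n\log n)$ bits in distributed optimization. Theorem~\ref{thm:many}(a) follows their idea of rounding in adapted coordinates, and applies it to the inscribed ellipsoid method of Tarasov, Khachiyan and Erlikh~\cite{TKE}. Our contribution there is the constant $\frac12$ and its optimality.

At a single point $x$, adaptive formats give the game of guessing secrets of Chung, Graham and Leighton~\cite{CGL}, with the violated constraints as secrets; see also~\cite{AGKS}. In our setting the secrets change with $x$, and the goal is to find a point that has none.

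The proof of Theorem~\ref{thm:fixed} borrows three ideas. Passing to a popular level set of a convex function goes back to Behrend~\cite{Beh}; see~\cite{AKP} for convex position in dense point sets. Our count of close pairs on a random slice is in the spirit of Marstrand~\cite{Mar}. The short linear description of a parabola is the sawtooth construction of Yarotsky~\cite{Yar}, used in optimization by Beach, Hildebrand and Huchette~\cite{BHH} and related to the folding construction of Ben-Tal and Nemirovski~\cite{BN}.

\section{Preliminaries}

An algorithm \emph{solves} a program in $T$ trials if, against every oracle, it makes at most $T$ trials and succeeds with probability at least $2/3$. Success means proposing a feasible point if there is one, and answering \no{} otherwise.

\medskip\noindent\textbf{Input size and solution precision.}
Let $L\ge2$ and $K=2^{L-1}$. All coefficients are integers of absolute value less than $K$. (In~\cite{BCZ}, $L$ denotes the size of the whole input.) By the standard determinant bounds~\cite{GLS88}, there is an integer $\Lambda=O(n(L+\log n))$ such that every nonempty feasible region contains an axis-parallel cube of side $2^{-\Lambda}$ inside $[-2^\Lambda,2^\Lambda]^n$.

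\medskip\noindent\textbf{Geometric background.}
We write $\|\cdot\|$ for the Euclidean norm, $\|\cdot\|_F$ for the Frobenius norm, $e_j$ for the standard basis vectors, and $\xi$ for a standard Gaussian vector in $\R^n$. The unit ball $\Ball$ has volume at most $(2\pi e/n)^{n/2}$, and $\E\|\xi\|\ge\sqrt n/2$. We use three classical results; see~\cite{AGM}.
\begin{itemize}
\item \emph{Gaussian concentration.} If $\Gamma$ is $\sigma$-Lipschitz and $t\ge0$, then $\Pr[\Gamma(\xi)\le\E\Gamma-t]\le e^{-t^2/(2\sigma^2)}$.
\item \emph{Urysohn's inequality.} For compact $A\subset\R^n$,
\[
\E\max_{y\in A}\ip y\xi\ \ge\ \big(\vol(A)/\vol(\Ball)\big)^{1/n}\,\E\|\xi\|\ \ge\ \tfrac n9\,\vol(A)^{1/n}.
\]
\item \emph{John's theorem.} If $\Ball$ is the ellipsoid of largest volume in a polytope $P$, then there are facets $\ip{u_i}y\le1$ of $P$ with $\|u_i\|=1$, and weights $c_i>0$, such that $\sum c_iu_i=0$ and $\sum c_iu_iu_i^T=I$. In particular $\sum c_i=n$.
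\end{itemize}
We also use Tur\'an's theorem: a graph with $s$ vertices and average degree $d$ has an independent set of size at least $s/(d+1)$.

\medskip\noindent\textbf{Default answers.}
Call a message \emph{legal} for a trial if it is the message of some violated constraint. All our lower bounds use the following lemma.

\begin{Lem}\label{lem:default}
Fix a distribution on feasible programs, and assign a default message to each possible trial. If for each trial the default is illegal with probability at most $\beta$, then every algorithm needs at least $2/(3\beta)$ trials.
\end{Lem}

\begin{proof}
Let the oracle give the default whenever it is legal. Fix the coins of the algorithm and consider its first $T$ trials when it receives only defaults. These trials do not depend on the program. With probability at least $1-T\beta$ all their defaults are legal, and then no feasible point is proposed. Hence $T\beta\ge2/3$.
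\end{proof}

\section{Fixed Formats}

In this section we prove Theorem~\ref{thm:fixed}. The constant $c$ is chosen last. Since it is small, we may assume that $n$ and $L$ exceed any given constant.

\medskip\noindent\textbf{Constraints as points.}
A constraint $(a,b)$ with $b>0$ reads $\ip px>1$, where $p=a/b$. Two such points can be as close as about $K^{-2}$, but most of them are nearly $1/K$ apart. The next lemma, proved in Appendix~\ref{app:sep}, makes this precise. Put
\[
\delta=\tfrac1{24}K^{-1-1/(n-1)}.
\]

\begin{Lem}\label{lem:sep}
There is a set $\cW$ of $\Omega(2^{(n+1)L}/L)$ constraints $(a,b)$, each with
\[
K/2<b<K,\qquad a_1\ge K/2,\qquad \|a\|_\infty\le(1-1/n)K,
\]
whose points $a/b$ are at pairwise $\ell_\infty$-distance greater than $\delta$.
\end{Lem}

We identify the members of $\cW$ with their points. They satisfy $p_1\ge1/2$ and $\|p\|_\infty\le2$. Fix a set $S\subseteq\cW$ of size at least $2^{-B}|\cW|$ whose members all receive the same message at index $m$. Our goal is to show that $|S|$ is not much larger than $1/\delta$, which is about the number of such points that fit on a line.

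\subsection{Warmup: Two Variables}

Suppose that the constraints $x_1+2sx_2>s^2$, for $s=1,\dots,t$, have the same message. Add the known condition $x_1<\frac14-x_2^2$. Together with the $s$-th constraint it can be satisfied exactly when $|x_2-s|<\frac12$. So we have $t$ systems with disjoint, nonempty feasible regions, and each trial rules out at most one of them.

Two things are missing. The known condition must be expressed by a few linear constraints with small coefficients. Also, an arbitrary set $S$ need not contain an exact parabola. We deal with these in turn.

\subsection{A Polyhedral Parabola}\label{sec:cone}

Let $w$ be an integer with $4\le w\le n/4$, and put $R=4^w$, $\eta=1/R$ and $N=128nR$. Choose the entries of $U,V\in\Z^n$ independently and uniformly from $\{R+1,\dots,2R\}$, and then add $64nR$ to $U_1$. The vectors $u=U/N$ and $v=V/N$ satisfy
\begin{equation}\label{eq:uv}
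\|u-\tfrac12e_1\|_1\le\tfrac1{64},\qquad \|v\|_1\le\tfrac1{64}.
\end{equation}
For $g\in[-9,9]^n$ define
\[
z(g)=\tfrac12\ip vg,\qquad F(g)=\ip ug+z(g)^2 .
\]
Then $|z(g)|<\frac1{10}$ and $|F(g)|<5$, and for every real $\zeta$,
\begin{equation}\label{eq:square}
\ip{g}{u+\zeta v}=F(g)+\zeta^2-(\zeta-z(g))^2 .
\end{equation}
The \emph{level} of $g$ is $\lfloor F(g)/\eta\rfloor$. There are at most $10/\eta$ levels.

\begin{Lem}\label{lem:cone}
Fix $u$ and $v$, a level $\ell$ and a positive integer $q$. There are a cone $\cC\subset\R^n$, defined by at most $3n-2$ strict homogeneous linear inequalities, and a linear form $Y$, with the following properties. The inequalities and the form $Y/q$ have integer coefficients of absolute value at most $q(nR)^{O(1)}$. For $g,g'\in[-9,9]^n$ of level $\ell$, the sets $\cC_g=\{x\in\cC:\ip gx>Y(x)\}$ satisfy:
\begin{enumerate}
\item[(a)] $\cC_g$ contains a point $x$ with $\|x-\frac12e_1\|_1\le\frac1{16}$;
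\item[(b)] if $|z(g)-z(g')|\ge18\sqrt\eta$, then $\cC_g\cap\cC_{g'}=\emptyset$.
\end{enumerate}
\end{Lem}

The sawtooth description of a parabola needs auxiliary variables, and we have none to spare, since $g$ may involve every coordinate. We therefore store the auxiliary values in tiny displacements from the plane of $u$ and $v$, where they hardly affect $\ip gx$.

\begin{proof}
Let $D=U_1V_2-U_2V_1$, which is positive, and let $\tau=\eta/(72nDq)$. Define linear coordinates $\lambda,\zeta,y_0,\dots,y_{n-3}$ on $\R^n$ by
\[
x=\lambda u+\zeta v+\tau\sum_{k=0}^{n-3}y_k\,e_{k+3}.
\]
Explicitly, $D\lambda/N=V_2x_1-V_1x_2$ and $D\zeta/N=U_1x_2-U_2x_1$, and
\[
y_k=72nRq\,\big(Dx_{k+3}-U_{k+3}\,D\lambda/N-V_{k+3}\,D\zeta/N\big).
\]
So $D\lambda$, $D\zeta$ and $y_k/q$ are integer forms in $x$ with coefficients of size $(nR)^{O(1)}$. Put $Y=y_{n-3}$ and $\theta=(\ell-2)\eta$, and define $\cC$ by
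\begin{align*}
&|y_k|<8\lambda\quad(0\le k\le n-3),\qquad\quad y_0>|\zeta|,\qquad\quad y_{k+1}>|2y_k-\lambda|\quad(0\le k<w),\\
&Y>\theta\lambda+\Pi,\qquad\text{where}\quad \Pi=\sum_{k=0}^{w-1}4^{-k}(y_k-\lambda/4).
\end{align*}
These are $2n+2w-1\le3n-2$ linear inequalities. After multiplication by $DR$ they have integer coefficients of the stated size.

Every point of $\cC$ has $\lambda>0$, and we may scale it to have $\lambda=1$. Then $\|x-u-\zeta v\|_1\le8n\tau\le\eta/9$, so~\eqref{eq:square} gives
\begin{equation}\label{eq:approx}
\big|\ip gx-F(g)-\zeta^2+(\zeta-z(g))^2\big|\le\eta .
\end{equation}
We will also use the identity
\begin{equation}\label{eq:fold}
y^2=y-\tfrac14+\tfrac14(2y-1)^2 .
\end{equation}

(a) Take $\lambda=1$, $\zeta=z(g)$ and $Y=\theta+\zeta^2+\eta/2$. For $\epsilon\ge0$ put $y_0=|\zeta|+\epsilon$ and $y_{k+1}=|2y_k-1|+\epsilon$ for $k<w$, and set the remaining coordinates to zero. At $\epsilon=0$ we have $y_0,\dots,y_w\in[0,1]$, and iterating~\eqref{eq:fold} gives $\Pi=\zeta^2-\eta y_w^2\le\zeta^2$. Hence $x\in\cC$ for small $\epsilon>0$. Since $F(g)\ge\theta+2\eta$, \eqref{eq:approx} gives $\ip gx\ge\theta+\zeta^2+\eta>Y$. The bound on $\|x-\frac12e_1\|_1$ follows from~\eqref{eq:uv}.

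(b) Let $x\in\cC_g$ with $\lambda=1$. Iterating~\eqref{eq:fold} now gives $\zeta^2\le y_0^2\le\Pi+\eta y_w^2\le\Pi+64\eta$. Thus $\ip gx>Y>\theta+\zeta^2-64\eta$. Since $F(g)<\theta+3\eta$, \eqref{eq:approx} gives $(\zeta-z(g))^2<68\eta$. So $|\zeta-z(g)|<9\sqrt\eta$, and this cannot hold for both $g$ and $g'$.
\end{proof}

\subsection{Slicing at One Scale}

For an integer $k$, let
\[
\Phi(k)=\max_{p^0\in S}\big|\{p\in S:\|p-p^0\|_\infty\le2^{-k}\}\big|,\qquad f(k)=2^k\,\Phi(k).
\]
For evenly spaced points on a segment, $f$ is roughly constant until $2^{-k}$ reaches the spacing. For a set of higher dimension it decays. Let $k^*=\lceil\log(1/\delta)\rceil=L+O(1+L/n)$. Then
\begin{equation}\label{eq:ends}
f(-2)=|S|/4,\qquad f(k)=2^k\quad\text{for }k\ge k^*.
\end{equation}
Put $h_0=\lceil C_1\log(2nT)\rceil$ and $h_1=\lfloor c_1\min\{n,L\}\rfloor$, where $C_1$ is a large absolute constant and $c_1\le1/16$ is a small one. We take $c$ so small that $h_0\le h_1$. The key lemma says that an algorithm with $T$ trials prevents $f$ from decaying quickly.

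\begin{Lem}\label{lem:scale}
For all integers $-2\le k<k^*$ and $h_0\le h\le h_1$, there is an integer $j$ with $h\le j\le8h$ and $f(k+j)\ge\Omega\big(f(k)/(n^2T)\big)$.
\end{Lem}

\begin{proof}
Let $\rho=\max_{h\le j\le8h}f(k+j)/f(k)$. Let $p^0$ attain $\Phi(k)$, and let $S'$ be the set of the $\Phi(k)$ points of $S$ within distance $2^{-k}$ of $p^0$. All distances in this proof are $\ell_\infty$-distances.

\medskip\noindent\emph{Rescaling.}
We choose an integer vector $a^0$ and positive integers $b^0,q$ as follows.
\begin{itemize}
\item If $2^k\le K/8$, let $q=1$ and $b^0=\lceil2^k\rceil$, and let $a^0$ be an integer vector nearest to $b^0p^0$.
\item If $2^k>K/8$, let $(a^0,b^0)\in\cW$ be the constraint with point $p^0$, and let $q=\lceil2^k/b^0\rceil$.
\end{itemize}
In both cases $\|a^0\|_\infty\le(1-1/n)K$ and $b^0<K$. Also $q=O(K^{1/(n-1)})$, because $2^k<1/\delta$. The product $qb^0$ lies in $[2^k,4\cdot2^k]$ in the first case and in $[2^k,9\cdot2^k]$ in the second. Therefore the vectors
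\[
g_p=q\,(b^0p-a^0),\qquad p\in S',
\]
lie in $[-9,9]^n$, and $\|g_p-g_{p'}\|_\infty\ge2^k\|p-p'\|_\infty$.

\medskip\noindent\emph{A random slice.}
Draw $u,v$ as in Section~\ref{sec:cone} with $w=4h$, so that $\eta=2^{-8h}$. Say that $p,p'\in S'$ \emph{conflict} if $g_p$ and $g_{p'}$ have the same level and $|z(g_p)-z(g_{p'})|<18\sqrt\eta$. Every point conflicts with itself.

Let $p\ne p'$ and $r=\|g_p-g_{p'}\|_\infty\le18$. Fix all entries of $V$ except one at which this distance is attained. Then $\ip v{g_p-g_{p'}}$ is uniform on $R$ values spaced $r/N$ apart. It falls in a given interval of length $s\ge\eta$ with probability at most $(sN/r+1)/R=O(ns/r)$. The same holds for $u$. A conflict confines $\ip v{g_p-g_{p'}}$ to an interval of length $72\sqrt\eta$. Given $v$, it also confines $\ip u{g_p-g_{p'}}$ to an interval of length $2\eta$. So the probability of a conflict is at most
\[
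O(n\eta/r)\cdot\min\big\{1,\ O(n\sqrt\eta/r)\big\}.
\]
Fix $p$, and count the points that conflict with it according to their distance from $p$.
\begin{itemize}
\item Points at distance greater than $2^{-k-h}$ have $r>2^{-h}$. They contribute $O(n^2\eta\,2^{-2h})\Phi(k)$ in expectation.
\item For $h\le j<8h$, points at distance in $(2^{-k-j-1},2^{-k-j}]$ contribute $O(n\eta\,2^j)\Phi(k+j)\le O(n\eta\rho)\Phi(k)$ in expectation.
\item The remaining points, including $p$, number at most $\Phi(k+8h)\le\eta\rho\,\Phi(k)$.
\end{itemize}
As $h\le n$, the expected total is $O(n^2)\,\eta\,(2^{-2h}+\rho)\,\Phi(k)$. Fix $u,v$ for which the average over $p\in S'$ obeys this bound. Apply Tur\'an's theorem to the conflict graph, and keep the most popular level $\ell$ in the resulting independent set. We obtain a set $Q\subseteq S'$ with
\begin{equation}\label{eq:Q}
|Q|=\Omega\Big(\frac1{n^2(2^{-2h}+\rho)}\Big)
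\end{equation}
such that the vectors $g_p$, $p\in Q$, all have level $\ell$, and their $z$-values are at least $18\sqrt\eta$ apart.

\medskip\noindent\emph{The hard programs.}
Take $\cC$ and $Y$ from Lemma~\ref{lem:cone}. For $p\in Q$, the first $m-1$ constraints of the program $LP_p$ are those of $\cC$, repeated if necessary, together with
\begin{equation}\label{eq:link}
\ip{a^0}x+Y(x)/q<b^0 .
\end{equation}
Its $m$-th constraint is the member of $S$ that reads $\ip px>1$. Since $\log n\le h\le c_1L$, we have
\[
\log\big(n\cdot q(nR)^{O(1)}\big)\le L/(n-1)+O(h)<L-1
\]
for small $c_1$. So the coefficients from Lemma~\ref{lem:cone} are less than $K/n$, and all coefficients of $LP_p$ are less than $K$, in absolute value.

If $x$ is feasible for $LP_p$, then $\ip{g_p}x>q(b^0-\ip{a^0}x)>Y(x)$, so $x\in\cC_{g_p}$. By Lemma~\ref{lem:cone}(b), the feasible regions are pairwise disjoint. They are also nonempty. Indeed, the point $x\in\cC_{g_p}$ of Lemma~\ref{lem:cone}(a) has $\ip px\ge\frac14-\frac2{16}>0$. Scale it so that $\ip px=1$. The inequality $\ip{g_p}x>Y(x)$ then becomes exactly~\eqref{eq:link}, and $(1+\epsilon)x$ is feasible for small $\epsilon>0$.

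Now choose $p\in Q$ uniformly. The default answer to $x$ reports the first violated constraint among the first $m-1$, which do not depend on $p$. If there is none, it reports the index $m$ with the common message of $S$. The default is illegal only if $x$ is feasible, which has probability at most $1/|Q|$. Lemma~\ref{lem:default} gives $|Q|\le3T/2$. By~\eqref{eq:Q}, $2^{-2h}+\rho=\Omega(1/(n^2T))$. For large $C_1$ the term $2^{-2h}$ is at most half of this bound, and the lemma follows.
\end{proof}

\subsection{Putting the Scales Together}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Start at $k=-2$. While $k<k^*$, apply Lemma~\ref{lem:scale} and replace $k$ by $k+j$. If $k^*-k\ge8h_0$, use $h=\min\{h_1,\lfloor(k^*-k)/8\rfloor\}$. Such a step does not go past $k^*$. It either advances by at least $h_1$ or removes at least a sixteenth of the remaining gap. If $k^*-k<8h_0$, use $h=h_0$. This happens at most eight times.

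The process stops after $t=O(L/h_1+\log L)=O(L/n+\log L)$ steps, at some $k$ with $k^*\le k\le k^*+8h_0$. By~\eqref{eq:ends},
\[
|S|/4\ \le\ \big(O(n^2T)\big)^t\cdot2^{k^*+8h_0}.
\]
Hence $\log|S|\le L+O\big((\log L+L/n)\log(2nT)\big)$. On the other hand, Lemma~\ref{lem:sep} and the choice of $S$ give $\log|S|\ge(n+1)L-\log L-O(1)-B$. Comparing the two bounds proves the theorem.
\end{proof}

\section{Adaptive Formats}

In this section we prove Theorem~\ref{thm:adaptive}.

\subsection{Algorithms}

\begin{proof}[Proof of Theorem~\ref{thm:adaptive}(a)]
For each index, keep the known prefix of the description of that constraint. Solve the program formed by the completely known constraints. If it is infeasible, answer \no. Otherwise propose a solution, and ask for the index of the violated constraint together with its next unknown bit. Each failed trial reveals a new bit, so at most $m(n+1)L$ trials fail.
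\end{proof}

With fewer than $m$ messages we cannot even name the constraint. We name only a group of constraints, and use one more bit to eliminate candidate programs, as in the halving algorithm~\cite{Lit}.

\begin{proof}[Proof of Theorem~\ref{thm:adaptive}(b)]
Split the indices into $G=\min\{m,\lfloor M/2\rfloor\}$ groups of size at most $k=\lceil m/G\rceil\le3m/M+1$. Regard a program $I$ as a set of triples $(i,a,b)$, and let $I^j$ be its part in group $j$. Let $\cH$ be the set of feasible programs consistent with the answers so far. If $\cH$ is empty, answer \no. Otherwise we construct a trial in which every message removes at least an $8^{-k}/G$ fraction of $\cH$. Initially $|\cH|\le2^{m(n+1)L}$, so this proves the bound.

Let $I_0,I_1,I_2$ be independent and uniform in $\cH$, and put
\[
\pi_j(I_0)=\Pr[\,I_1^j\cap I_2\subseteq I_0\mid I_0\,],\qquad
\sigma_j(I_0,I_1)=\Pr[\,I_1^j\cap I_2=I_1^j\cap I_0\mid I_0,I_1\,].
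\]
Given $I_1$, the sets $I_1^j\cap I_0$ and $I_1^j\cap I_2$ are independent and identically distributed, with at most $2^k$ possible values. Hence $\E_{I_0}[1/\sigma_j]\le2^k$. Since $\pi_j\ge\E_{I_1}\sigma_j$, Jensen's inequality gives $\E[1/\pi_j]\le2^k$. Summing over $j$, we can fix $I_0$ with $\pi_j(I_0)\ge2^{-k}/G$ for all $j$.

Color all possible triples of group $j$ red or blue at random. If $I_1^j\cap I_2\subseteq I_0$, then $I_1^j\setminus I_0$ and $I_2^j\setminus I_0$ are disjoint. In that case, with probability at least $4^{-k}$, the first is all red and the second all blue. So some coloring satisfies
\[
\Pr_{I\in\cH}[\,I^j\setminus I_0\text{ is all red}\,]\cdot\Pr_{I\in\cH}[\,I^j\setminus I_0\text{ is all blue}\,]\ \ge\ 8^{-k}/G .
\]
Fix such a coloring for each group. Propose a solution of $I_0$, and ask for the group and the color of the violated constraint. No triple of $I_0$ is violated. The answer $(j,\text{blue})$ therefore removes every $I$ for which $I^j\setminus I_0$ is all red, and symmetrically for $(j,\text{red})$.
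\end{proof}

\subsection{Lower Bound}

\begin{proof}[Proof of Theorem~\ref{thm:adaptive}(c)]
Draw $\xi$, and then draw $a_1,\dots,a_m$ independently and uniformly from the $2^{n-1}$ vectors $a\in\{\pm1\}^n$ with $\ip a\xi>0$. The program with constraints $\ip{a_i}x>0$ is feasible.

Fix a trial $(x,\phi)$. At least half of the pairs $(i,a)\in[m]\times\{\pm1\}^n$ have $\ip ax\le0$. Let the default be the most frequent value of $\phi(i,a,0)$ on these pairs, and let $E$ be the set of those pairs that take this value. Then $|E|\ge m2^n/(2M)$. The default is legal if $(i,a_i)\in E$ for some $i$.

Write $\E_E$ for the average over $(i,a)\in E$. Let $\psi(t)=\min\{1,\max\{0,t\}\}$ and
\[
\Gamma(\xi)=\E_E\,\psi\big(\ip a\xi/\sqrt n\big).
\]
Each $\ip a\xi/\sqrt n$ is a standard normal variable, so $\E\Gamma>0.15$. For a unit vector $d$ and $s>0$, Jensen's inequality and the bound on $|E|$ give
\[
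\exp\big(s\,\E_E|\ip ad|\big)\ \le\ 2M\cdot\E_{a\in\{\pm1\}^n}\,e^{s|\ip ad|}\ \le\ 4Me^{s^2/2}.
\]
Taking $s=\sqrt{2\ln(4M)}$ yields $\E_E|\ip ad|\le\sqrt{2\ln(4M)}$. Thus $\Gamma$ is $\sqrt{2\ln(4M)/n}$-Lipschitz, and
\[
\Pr[\Gamma(\xi)<0.1]\le e^{-n/(1600\ln(4M))}.
\]
If $\Gamma(\xi)\ge0.1$, then at least a tenth of the pairs in $E$ have $\ip a\xi>0$. Given such a $\xi$, the events $(i,a_i)\in E$ are independent, and their probabilities sum to at least $0.1|E|/2^{n-1}\ge m/(10M)$. Lemma~\ref{lem:default} therefore applies with $\beta=e^{-m/(10M)}+e^{-n/(1600\ln(4M))}$.
\end{proof}

\section{Unboundedly Many Constraints}

In this section we prove Theorem~\ref{thm:many}.

\subsection{Algorithm}

A polytope may extend to distance $n$ when its largest inscribed ellipsoid is $\Ball$. Bounding the rounding error by Cauchy--Schwarz would then call for the unit normal to within distance $O(1/n)$, which costs about $n\log n$ bits. To halve this cost, we round so that the error is small only along the facet normals. Part (a) of the next lemma shows that this is enough. The proof is in Appendix~\ref{app:john}.

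\begin{Lem}\label{lem:john}
Let $\Ball$ be the ellipsoid of largest volume in a polytope $P$ with unit facet normals $u_i$.
\begin{enumerate}
\item[(a)] For all $y\in P$ and $d\in\R^n$, we have $|\ip dy|\le2n\max_i|\ip d{u_i}|$. In particular $P\subseteq2n\Ball$.
\item[(b)] Let $z+X\Ball\subseteq P$, where $X$ is symmetric positive definite and $\det X\ge e^{-\epsilon}$ with $0\le\epsilon\le\frac1{10}$. Then $\|z\|+\|X-I\|_F\le5\sqrt\epsilon$.
\end{enumerate}
\end{Lem}

Let $N=O(n\Lambda)$ be the bound on the number of inequalities obtained below. Put $\gamma=1/\lceil8n\sqrt{\ln(2N)}\,\rceil$, and let $\epsilon$ be a small constant multiple of $n^{-2}$. Start with $P=[-2^\Lambda,2^\Lambda]^n$ and repeat the following steps.
\begin{enumerate}
\item If $P$ contains no axis-parallel cube of side $2^{-\Lambda}$, answer \no.
\item Compute an ellipsoid $\cE\subseteq P$ whose volume is at least $e^{-\epsilon}$ times the maximum. Use coordinates $y$ in which $\cE=\Ball$. Let $u_i$ be the unit normals of the inequalities of $P$ in these coordinates.
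\item Propose $y=0$. The format maps a constraint with unit normal $a$ to a vector $\hat a\in\gamma\Z^n$ with
\begin{equation}\label{eq:round}
\|a-\hat a\|_\infty\le\gamma,\qquad |\ip{a-\hat a}{u_i}|\le\frac1{8n}\quad\text{for all }i.
\end{equation}
One extra message is reserved for a zero normal.
\item On \yes, stop. On the extra message, answer \no. Otherwise add $\ip{\hat a}y\ge-\frac13$ to $P$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:many}(a)]
\emph{The format.} Round each coordinate of $a$ to a neighboring multiple of $\gamma$, independently and without bias. By Hoeffding's inequality, $|\ip{a-\hat a}{u_i}|>\gamma\sqrt{\ln(2N)}$ has probability at most $1/(2N^2)$. So~\eqref{eq:round} can be satisfied. The cubes of side $\gamma$ centered at the possible vectors $\hat a$ have disjoint interiors and lie in $2\Ball$. Their number is thus at most $(2/\gamma)^n(2\pi e/n)^{n/2}=(O(n\ln N))^{n/2}$, which gives the stated length.

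\emph{Validity of the cut.} By Lemma~\ref{lem:john}(b), there are coordinates $y^*=z+Xy$, with $\|z\|+\|X-I\|_F\le5\sqrt\epsilon$, in which the largest ellipsoid in $P$ is $\Ball$. Passing from $y$ to $y^*$ moves the points of $P$ by $O(n\sqrt\epsilon)$ and the unit normals by $O(\sqrt\epsilon)$. Since $\|a-\hat a\|\le1$, Lemma~\ref{lem:john}(a) and~\eqref{eq:round} give
\[
|\ip{a-\hat a}y|\le\tfrac14+O(n\sqrt\epsilon)\le\tfrac13\qquad\text{for all }y\in P.
\]
The reported constraint is violated at $0$, so all feasible points have $\ip ay>0$. Hence the cut removes no feasible point, and an answer \no{} is always correct.

\emph{Progress.} Every point of the new polytope has $\ip ay\ge-\frac23$, and hence $\ip a{y^*}\ge-\frac34$. Let $z'+X'\Ball$ be an ellipsoid in the new polytope, in the coordinates $y^*$, with $X'$ symmetric positive definite. It contains $z'-X'a$, so $\|z'\|+\|X'-I\|_F\ge\frac14$. By Lemma~\ref{lem:john}(b), $\det X'\le e^{-1/400}$. Thus the largest inscribed ellipsoid loses a constant fraction of its volume in each round. The algorithm stops within $O(n\Lambda)$ rounds, and $P$ has $O(n\Lambda)$ inequalities throughout.

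\emph{Running time.} Step 1 is a linear program. In Step 2, $P$ lies between cubes of sides $2^{-\Lambda}$ and $2^{\Lambda+1}$. So $\cE$ can be computed in polynomial time~\cite{KT} and rounded to $\poly(n,\Lambda)$ bits, a bound that does not grow from round to round. The new inequality then also has $\poly(n,\Lambda)$ bits. Finally, a vector satisfying~\eqref{eq:round} can be found deterministically in polynomial time by the method of conditional probabilities~\cite{Rag}.
\end{proof}

\subsection{Lower Bound}

\begin{proof}[Proof of Theorem~\ref{thm:many}(b)]
Let $\vartheta=M^{-1/n}$. We may assume that $\vartheta\ge1/\sqrt n$, since otherwise the length exceeds $\frac n2\log n$. Let $H=K-1\ge9\sqrt n$, so that $H\vartheta\ge9$. The program has one index for each pair $\{a,-a\}$ of nonzero integer vectors in $[-H,H]^n$. Draw $\xi$, and at each index use the constraint $\ip ax>0$ or $\ip{-a}x>0$ that $\xi$ satisfies.

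Fix a trial. Each vector $a$ determines its index, and hence its message. At least half of the vectors have $\ip ax\le0$. Let the default be their most frequent message, and let $E$ be the set of those that receive it. Then $|E|\ge H^n/M$. The default is legal if $\Gamma(\xi)=\max_{a\in E}\ip a\xi$ is positive.

The set $E+[-\frac12,\frac12]^n$ has volume $|E|$. By Urysohn's inequality,
\[
\E\Gamma+\tfrac12\E\|\xi\|_1\ge\tfrac19nH\vartheta,\qquad\text{so}\qquad \E\Gamma\ge\tfrac19nH\vartheta-\tfrac n2\ge\tfrac1{18}nH\vartheta .
\]
The function $\Gamma$ is $H\sqrt n$-Lipschitz, so $\Pr[\Gamma\le0]\le e^{-n\vartheta^2/648}$. Lemma~\ref{lem:default} gives $\ln(2T)\ge n\vartheta^2/648$. Since $\log M=\frac n2\log\vartheta^{-2}$, the bound follows.
\end{proof}

\section{Concluding Remarks}

Against a worst-case oracle, the information needed for linear programming depends on whether the algorithm may ask questions. If it can only listen, it needs essentially the whole normal vector. If it may ask, it needs about as many bits as an index, or about $\frac12n\log n$ bits when the constraints are too many to list.

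Some finer questions remain. Theorem~\ref{thm:fixed} leaves a gap of $O(\log^2n)$ bits for $L\le n$, and it gives no superpolynomial bound when $L=O(\log n)$. Its hard programs depend on the format, so it does not cover a format drawn at random after the program is chosen. For adaptive formats, we do not know whether $m/\log m$ messages allow polynomial time as well as polynomially many trials.

\appendix

\section{Proof of Lemma~\ref{lem:sep}}\label{app:sep}

Let $\cW_0$ consist of all constraints that satisfy the three displayed conditions and have $b$ prime. By Chebyshev's estimate there are $\Omega(K/L)$ primes in $(K/2,K)$. There are at least $K/4$ choices for $a_1$, and at least $2K(1-2/n)$ for each other coordinate. Hence $|\cW_0|=\Omega(2^{(n+1)L}/L)$.

Two members with the same $b$ are at distance at least $1/b>\delta$. Now fix distinct primes $b,b'\in(K/2,K)$, and choose $a$ uniformly subject to $(a,b)\in\cW_0$. If $a/b$ is within distance $\delta$ of some $a'/b'$, then $|a_jb'-a'_jb|\le\delta K^2$ for every $j$. Since $b'$ is invertible modulo $b$, this confines $a_j$ to at most $2\delta K^2+1\le3\delta K^2$ residue classes modulo $b$.

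The coordinates $a_2,\dots,a_n$ are independent and uniform on an interval of between $K$ and $2K$ integers. This interval meets each residue class at most four times. So the event has probability at most $(12\delta K)^{n-1}=2^{-(n-1)}/K$. By a union bound over $b'$, at most half of the members of $\cW_0$ are within distance $\delta$ of another member. Let $\cW$ consist of the rest. \qed

\section{Proof of Lemma~\ref{lem:john}}\label{app:john}

Take the facets and the weights $c_i$ from John's theorem.

(a) The numbers $s_i=\ip{u_i}y$ satisfy $s_i\le1$ and $\sum c_is_i=0$. Hence $\sum c_i|s_i|=2\sum c_i\max\{s_i,0\}\le2n$. The claim follows from $\ip dy=\sum c_i\ip d{u_i}s_i$.

(b) Let $Z=X-I$. Since $z+Xu_i\in P$, we have $\ip{u_i}z+\ip{u_i}{Zu_i}\le0$. For $\omega\in\Ball$, multiply this by $c_i(1+\ip{u_i}\omega)\ge0$ and sum over $i$. By Cauchy--Schwarz,
\[
\ip z\omega+\tr Z\ \le\ -\sum c_i\ip{u_i}\omega\ip{u_i}{Zu_i}
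\ \le\ \Big(\sum c_i\ip{u_i}\omega^2\Big)^{1/2}\Big(\sum c_i\|Zu_i\|^2\Big)^{1/2}=\|\omega\|\,\|Z\|_F .
\]
Taking $\omega=0$ gives $\tr Z\le0$. Taking a unit vector in the direction of $z$ gives $\|z\|\le\|Z\|_F-\tr Z$.

The eigenvalues $\mu$ of $X$ satisfy $\sum(\mu-1-\ln\mu)=\tr Z-\ln\det X\le\epsilon$, and every term is nonnegative. As $1-\ln2>\epsilon$, all eigenvalues lie in $(0,2]$, where $\mu-1-\ln\mu\ge(\mu-1)^2/4$. So $\|Z\|_F\le2\sqrt\epsilon$. Also $\tr Z\ge\ln\det X\ge-\epsilon$, so $\|z\|\le2\sqrt\epsilon+\epsilon$. Adding the two bounds proves (b). \qed

\end{document}
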